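\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\gb}{\bar{g}}
\newcommand{\gh}{\hat{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}

\numberwithin{equation}{section}

\begin{document}

\title[A converse to Bando's theorem]{A converse to Bando's theorem and the exact
controllability of the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By theorems of Bando and Kotschwar, a solution to the Ricci flow, complete or not, is
real-analytic at each positive time. We prove the converse: every real-analytic metric on a
closed manifold is a time slice of a Ricci flow outside a disc of arbitrarily small volume.
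We also show that, outside a suitable disc, the Ricci flow can carry any smooth metric to an
isometric copy of any real-analytic metric in any prescribed time.
\end{abstract}
\maketitle

\section{Introduction}

Let $M = M^n$ be a closed connected manifold, $n \geq 2$. We say that a metric $\gb$ is a
\emph{time slice} on an open set $U$ if $\gb|_U = g(0)$ for some smooth solution to the Ricci flow
\begin{equation}\label{eq:rf}
  \partial_t g = -2\Rc(g)
\end{equation}
on $U\times[-\tau, 0]$, $\tau > 0$. No condition is imposed at the boundary of $U$. Our first
result identifies the metrics which arise in this way. By a \emph{disc} we mean a smoothly embedded
closed $n$-ball.

\begin{theorem}\label{thm:converse}
A smooth metric $\gb$ on $M$ is real-analytic if and only if, for every $p\in M$ and $\delta > 0$,
there is a disc $D\subset M\setminus\{p\}$ with $\Vol_{\gb}(D) < \delta$ such that $\gb$ is a time
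slice on $M\setminus D$.
\end{theorem}

Here a metric is real-analytic if its components in normal coordinates about each point are
real-analytic near the origin. Bando \cite{Bando} proved that time slices on closed manifolds have
this property, and Kotschwar \cite{KLocal} proved it for time slices on arbitrary open sets. This
gives the ``if'' part. The new assertion is that from any analytic metric the Ricci flow can be
solved \emph{backward} in time on almost all of $M$. The disc cannot be omitted
(Proposition \ref{prop:nodisc}).

We can also prescribe the initial metric and the length of the time interval.

\begin{theorem}\label{thm:control}
Let $g_0$ be a smooth metric on $M$, let $\gb$ be a real-analytic one, and let $T > 0$. There are a
disc $D$, a diffeomorphism $\phi$ of $M$ isotopic to the identity, and a smooth solution to
\eqref{eq:rf} on $(M\setminus D)\times[0, T]$ with $g(0) = g_0$ and $g(T) = \phi^*\gb$ on
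$M\setminus D$.
\end{theorem}

So once a disc may be removed, analyticity is the only constraint which the equation places on the
final metric. The proof is local, and also gives the following statement about germs.

\begin{corollary}\label{cor:germ}
Let $\gb$ be a real-analytic metric defined near a point $p$, and let $T > 0$. There is a
neighborhood $U$ of $p$ and a smooth solution to \eqref{eq:rf} on $U\times\mathbb{R}$ such that
$g(0) = \gb$ and $g(t)$ is flat for $|t|\geq T$. In particular, a metric is a time slice near $p$
if and only if it is real-analytic near $p$.
\end{corollary}

Hence the theorems on backward uniqueness \cite{KBack}, on analyticity in time \cite{KTime}, and on
the uniqueness of complete flows from Euclidean space \cite{HuangPeng} all fail for local
solutions, in contrast with Bando's theorem.

The disc in Theorem \ref{thm:control} is not claimed to be small. It can be taken small if it is
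allowed to move, and then the whole path of metrics can be prescribed up to a small error. Call an
open set $\omega$ in a Riemannian manifold \emph{$(\theta,\epsilon)$-thick} if every point is within
distance $\epsilon$ of the center of a ball of radius $\theta\epsilon$ contained in $\omega$. Such a
set can lie in a disc of volume $O(\theta^n)$.

\begin{theorem}\label{thm:path}
Let $h(t)$, $0\leq t\leq T$, be any smooth path of metrics on $M$ with $h(T)$ real-analytic, and let
$\theta\in(0,1)$. There are $\epsilon_0, C > 0$ such that, if $\epsilon\leq\epsilon_0$ and $\omega$ is
$(\theta,\epsilon)$-thick for $h(T)$, then there are smooth families of metrics $g(t)$ and vector
fields $X(t)$ on $M$, $0\leq t\leq T$, satisfying
\begin{enumerate}
\item $g(0) = h(0)$ and $g(T) = h(T)$,
\item $\partial_t g = -2\Rc(g) + \Lie_X g$ on a neighborhood of $(M\setminus\omega)\times[0,T]$,
\item $|\nabla^j(g-h)|\leq C\epsilon^{2-j}$ for $j = 0,1,2$, with respect to $h(T)$.
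\end{enumerate}
\end{theorem}

Pulling $g$ back by the flow of $-X$ turns (2) into \eqref{eq:rf} outside a moving copy of $\omega$.
Our results say nothing about complete solutions, and they do not describe the time slices on a
domain which is fixed in advance: the set removed depends on $\gb$.

The closest earlier work concerns the states reachable by boundary control of heat equations.
These were related to holomorphic functions by Martin, Rosier, and Rouchon \cite{MRR} on an
interval, and by Strohmaier and Waters \cite{SW} on Euclidean domains. Nonlinear equations, with
small targets, were treated by Laurent and Rosier \cite{LaurentRosier} in one variable and by
Ervedoza and Tendani-Soler \cite{ETS} in several. Local solutions in the spirit of Tychonoff's example
\cite{Tychonoff} were constructed for the mean curvature flow by Huang and Zhao \cite{HuangZhao}. We
know of no earlier converse to Bando's theorem.

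All of the results above are deduced from a theorem on the correction of approximate solutions.
For a path of metrics $k(t)$, write
\[
  \E(k) = \partial_t k + 2\Rc(k).
\]
Say that $k$ is \emph{$\delta_0$-flat} if, for every $(p, s)$, the injectivity radius of $k(s)$ at $p$
exceeds $10$ and, in the normal coordinates of $k(s)$ at $p$, the functions $k_{ij}-\delta_{ij}$ and their
space-time derivatives up to order $10$ are bounded by $\delta_0$ for $|x|\leq 10$, $|t-s|\leq 1$.

\begin{theorem}\label{thm:correction}
There are positive constants $A$, $\delta_0$, and $C$, depending only on $n$ and $\theta$, with the
following property. Let $k(t)$, $-S\leq t\leq 0$, be a smooth $\delta_0$-flat path of metrics on $M$,
and let $\omega$ be $(\theta,1)$-thick for every $k(t)$. Let $\delta\leq\delta_0$, and let $\rho(t)$ be a
smooth family of symmetric two-tensors with
\begin{equation}\label{eq:source}
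  |\rho| + |\nabla\rho| + |\partial_t\rho| \leq \delta e^{-A/|t|}.
\end{equation}
Then there are smooth families of symmetric two-tensors $v$ and $f$ on $M\times[-S,0]$ such that $f$
vanishes near $(M\setminus\omega)\times[-S,0]$,
\[
  v(-S) = v(0) = 0, \qquad |v| + |\nabla v| + |\nabla^2 v|\leq C\delta,
\]
and the metrics $g = k+v$ satisfy
\begin{equation}\label{eq:corrected}
  \E(g) - \Lie_X g = \E(k) - \rho + f, \qquad
  X^l = g^{ij}\bigl(\Gamma^l_{ij}(g) - \Gamma^l_{ij}(k)\bigr).
\end{equation}
\end{theorem}

The application rests on a comparison of two exponentials. The formal Taylor series in $t$ of the
flow through an analytic metric usually diverges, but when truncated near its smallest term it
solves \eqref{eq:rf} up to an error $e^{-a/|t|}$, with $a > 0$ determined by the metric. Removing an
error in time $|t|$, by a forcing term supported in a $(\theta,\epsilon)$-thick set, costs a factor
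$e^{C\epsilon^2/|t|}$. When $\epsilon$ is small the first exponential wins.

Several tools are borrowed from control theory. The Carleman estimate and the duality argument
follow Fursikov and Imanuvilov \cite{FI}. For the heat equation on Euclidean space, the role of
thick sets and the improvement of the cost as they become finer are known; see \cite{EV},
\cite{NTTV}. Iteration over geometrically shrinking time intervals goes back to Lebeau and Robbiano
\cite{LebeauRobbiano}; for nonlinear equations see \cite{LTT}, \cite{Marbach}. We need these estimates
for a system with time-dependent coefficients, in supremum norms, and with constants independent of
the size of $M$, and so we prove them. Apart from \cite{KLocal} and \cite{KTime}, we quote only short-time existence,
standard interior and Schauder estimates for parabolic equations \cite{LSU}, and the
Cauchy--Kovalevskaya theorem.

\section{Proof of the correction theorem}

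In this section $k$ and $\omega$ are as in Theorem \ref{thm:correction}, and we may assume that
$\theta\leq 1/4$. Norms, integrals, $\nabla$, and $\Delta$ are those of $k(t)$. The constants $C$, $c$,
$\delta_0$, and $\ell_0$ depend only on $n$ and $\theta$; the last two will be decreased finitely many times.

With $X$ as in \eqref{eq:corrected}, DeTurck's computation \cite{DeTurck} (see also \cite{Shi}) gives,
for any metric $k$ and $|v|\leq 1/2$,
\begin{equation}\label{eq:deturck}
  -2\Rc(k+v) + \Lie_X(k+v) = -2\Rc(k) + Lv + N(v),
\end{equation}
where
\[
  Lv = \Delta v + \Rm * v, \qquad N(v) = v*\nabla^2 v + \nabla v*\nabla v + \Rm * v * v,
\]
and the coefficients in $N$ are smooth functions of $v$. Thus \eqref{eq:corrected} is the equation
\begin{equation}\label{eq:v}
  \partial_t v = Lv + N(v) - \rho + f.
\end{equation}

We begin with the linear problem on an interval $I = [s,s+\ell]\subset[-S,0]$, where
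$\ell\leq\ell_0\leq 1$. Put $\sigma = \theta/10$. In the normal coordinates of $k(s)$ at a point, let
$r = |x|$ and
\[
  \psi = \Lambda\left(\frac{2}{\sigma} - \frac1r\right), \qquad
  \beta = \frac{1}{t-s} + \frac{1}{s+\ell-t}.
\]
Then $\psi$ is positive and increasing for $r\geq\sigma$, and
\[
  \beta\geq 4/\ell, \qquad |\beta'|\leq\beta^2, \qquad |\beta''|\leq 2\beta^3.
\]

\begin{lemma}\label{lem:carleman}
For a suitable $\Lambda = \Lambda(\theta)$, every smooth function $u$ supported in
$\{\sigma<r<5\}\times I$ satisfies
\[
  \iint (\beta|\nabla u|^2 + \beta^3u^2)e^{-2\beta\psi}
  \leq C\iint |(\partial_t+\Delta)u|^2e^{-2\beta\psi}.
\]
\end{lemma}

\begin{proof}
The function $w = e^{-\beta\psi}u$ vanishes to infinite order at both ends of $I$. Put
$\kappa = -3\Lambda r^{-3}$ and $q = \beta^2|\nabla\psi|^2 + \beta'\psi$. Then
\begin{equation}\label{eq:conj}
  e^{-\beta\psi}(\partial_t+\Delta)u + \beta\kappa w = P_1w + P_2w,
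\end{equation}
where
\[
  P_1w = \Delta w + qw, \qquad
  P_2w = \partial_tw + 2\beta\langle\nabla\psi,\nabla w\rangle + \beta(\Delta\psi+\kappa)w.
\]
Integration by parts gives
\begin{align*}
  \iint \Delta w\,P_2w &= \iint\beta\,(-2\nabla^2\psi - \kappa k)(\nabla w,\nabla w)
     + O\Bigl(\iint |\nabla w|^2 + \beta w^2\Bigr),\\
  \iint qw\,P_2w &= \iint\Bigl(-\tfrac12\partial_tq - \beta\langle\nabla\psi,\nabla q\rangle
     + \beta\kappa q\Bigr)w^2 + O\Bigl(\iint\beta^2w^2\Bigr).
\end{align*}
The error terms come from $\partial_tk$ and from $\Delta(\Delta\psi+\kappa)$, and their constants may depend on
$\Lambda$. By the bounds on $\beta'$ and $\beta''$, the coefficient of $w^2$ in the second line is at least
$\beta^3Q - O(\beta^2)$, where
\[
  Q = \kappa|\nabla\psi|^2 - 2\nabla^2\psi(\nabla\psi,\nabla\psi)
      - 2|\nabla\psi|^2 - \psi - |\kappa|\psi.
\]
If $k$ is Euclidean, then $|\nabla\psi| = \Lambda r^{-2}$ and
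$\nabla^2\psi = \Lambda r^{-3}(k-3\,dr^2)$, so that
\[
  -2\nabla^2\psi - \kappa k = \Lambda r^{-3}(k+6\,dr^2), \qquad Q = \Lambda^3r^{-7} - O(\Lambda^2).
\]
Fix $\Lambda$ so large that $Q>0$ for $\sigma\leq r\leq5$, and then take $\delta_0$ so small that both
expressions remain uniformly positive for $\delta_0$-flat $k$. Since $\beta\geq4/\ell_0$, for small
$\ell_0$ we obtain
\[
  \iint(P_1w+P_2w)^2 \geq 2\iint P_1w\,P_2w \geq c\iint(\beta|\nabla w|^2+\beta^3w^2).
\]
The term $\beta\kappa w$ in \eqref{eq:conj} can be absorbed into the right side. The lemma follows, as
$e^{-\beta\psi}\nabla u = \nabla w + \beta w\nabla\psi$.
\end{proof}

Next we add up these local estimates. Measuring distances with $k(s)$, choose a maximal
$1$-separated subset $\{p_i\}$ of $\{p : B(p,\theta)\subset\omega\}$, and let $r_i$ be the distance from $p_i$.
Every point of $M$ is within distance $2$ of some $p_i$. Write $j\sim i$ if $r_i(p_j)\leq 8$; for each $i$
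this holds for at most $C$ indices $j$. Let $\Omega$ be the disjoint union of the balls $\{r_i\leq3\sigma\}$.

The adjoint of $\partial_t - L$ has the form $-(\partial_t+\Delta+B)$, where $B$ is a bounded term of order
zero built from $\Rm$ and $\partial_tk$. That is,
\begin{equation}\label{eq:duality}
  \frac{d}{dt}\int_M\langle u,y\rangle = \int_M\langle u,(\partial_t-L)y\rangle
  \quad\text{whenever}\quad (\partial_t+\Delta+B)u = 0.
\end{equation}

\begin{lemma}\label{lem:observe}
Every smooth solution of $(\partial_t+\Delta+B)u = 0$ on $M\times I$ satisfies
\[
  \int_M|u(s)| \leq e^{C/\ell}\iint_{\Omega\times I}|u|.
\]
\end{lemma}

\begin{proof}
Let $H = |u|^2+|\nabla u|^2$. In the coordinates about $p_i$, the components of $u$ satisfy
$|(\partial_t+\Delta)u_{ab}|\leq CH^{1/2}$. Apply Lemma \ref{lem:carleman} to their products with a
cut-off function which equals $1$ for $2\sigma\leq r_i\leq4$. Absorbing the lower-order terms, we get
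\begin{equation}\label{eq:annulus}
  \iint_{2\sigma\leq r_i\leq4}He^{-2\beta\psi}
  \leq C\iint_{\sigma\leq r_i\leq2\sigma}He^{-2\beta\psi} + C\iint_{4\leq r_i\leq5}He^{-2\beta\psi}.
\end{equation}
Write $\psi_r$ for the value of $\psi$ at radius $r$, and define $a_i, o_i\geq0$ by
\[
  a_i^2 = \iint_{r_i\leq3}He^{-2\beta\psi_3}, \qquad
  o_i^2 = \iint_{r_i\leq2\sigma}He^{-2\beta\psi_\sigma}.
\]
The set $\{r_i\leq5\}$ is covered by the sets $\{r_j\leq3\}$ with $j\sim i$. Hence \eqref{eq:annulus} and the
monotonicity of $\psi$ give
\[
  a_i\leq Co_i + Ce^{-4(\psi_4-\psi_3)/\ell}\sum_{j\sim i}a_j.
\]
Summing over $i$ and taking $\ell_0$ small, we find that $\sum a_i\leq C\sum o_i$.

At a point $(x,t)$ with $r_i\leq2\sigma$, the interior estimate on the parabolic cylinder of radius
$c\beta(t)^{-1/2}$ to the future of $(x,t)$ gives
\[
  H^{1/2}(x,t)\leq C\beta(t)^{(n+3)/2}\iint_{\{r_i\leq3\sigma\}\times I}|u|.
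\]
Since $\beta^{n+3}e^{-2\beta\psi_\sigma}\leq C$, it follows that $\sum o_i\leq C\iint_{\Omega\times I}|u|$.

Finally, $(\partial_t+\Delta)|u|\geq-C|u|$ weakly, so $\int|u(s)|\leq C\int|u(t)|$ for $t\in I$. On the middle
third of $I$ we have $\beta\leq5/\ell$. Averaging over this third and using the Cauchy--Schwarz inequality
on each ball, we obtain $\int|u(s)|\leq C\ell^{-1}e^{5\psi_3/\ell}\sum a_i$.
\end{proof}

\begin{lemma}\label{lem:linear}
There is a constant $b = b(n,\theta)>0$ with the following property. For each smooth symmetric
two-tensor $v_0$ there is a smooth $f$ on $M\times I$ such that the solution of
\[
  \partial_ty = Ly+f, \qquad y(s) = v_0,
\]
satisfies $y(s+\ell) = 0$. Moreover, $f$ vanishes near the ends of $I$ and on a neighborhood of
$M\setminus\omega$ which does not depend on $I$ or $v_0$, and
\[
  \|f\|_{C^m(M\times I)}\leq C_me^{b/\ell}\sup|v_0| \qquad (m\geq1).
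\]
Here $C_1$ depends only on $n$ and $\theta$. The other $C_m$ may depend on $k$, but not on $I$ or $v_0$.
\end{lemma}

\begin{proof}
Let $z$ solve $\partial_tz = Lz$, $z(s) = v_0$. By the maximum principle, $\sup|z|\leq C\sup|v_0|$. Apply
Lemma \ref{lem:observe} on the middle third $J = [s_1,s_2]$ of $I$, with $p_i$ and $\Omega$ chosen for $J$.
It shows that, on the solutions $u$ of the adjoint equation on $M\times J$, the functional
\[
  u|_{\Omega\times J}\longmapsto-\int_M\langle u(s_1),z(s_1)\rangle
\]
is well defined and has norm at most $e^{C/\ell}\sup|v_0|$ with respect to $L^1(\Omega\times J)$. By the
Hahn--Banach theorem it is represented by a measurable $f_0$, supported in $\Omega\times J$, with
$|f_0|\leq e^{C/\ell}\sup|v_0|$.

Let $y_0$ solve $\partial_ty_0 = Ly_0+f_0$, $y_0(s) = v_0$. Then $y_0 = z$ for $t\leq s_1$. By
\eqref{eq:duality}, $\int\langle u(s_2),y_0(s_2)\rangle = 0$, and $u(s_2)$ is arbitrary, so $y_0 = 0$ for
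$t\geq s_2$. Also $\sup|y_0|\leq e^{C/\ell}\sup|v_0|$.

To make the forcing term smooth, take a cut-off function $\chi$ on $M$, radial about each $p_i$, which equals
$1$ on $\bigcup\{r_i\leq4\sigma\}$ and is supported in $\bigcup\{r_i\leq5\sigma\}$. Take $\zeta(t)$ equal to $1$
for $t\leq s_1$ and to $0$ for $t\geq s_2$, with $|\zeta^{(m)}|\leq C_m\ell^{-m}$. Then
$y = (1-\chi)y_0+\chi\zeta z$ has the required initial and final values, and
\[
  f = (\partial_t-L)y = [L,\chi](y_0-\zeta z)+\chi\zeta'z.
\]
This is supported in $\bigcup\{r_i\leq\theta/2\}\times J$. The tensor $y_0$ solves the homogeneous equation on
$\{3\sigma<r_i<6\sigma\}\times I$, and $z$ solves it everywhere. So interior estimates on cylinders of radius
$c\sqrt{\ell}$ show that $f$ is smooth and bound its derivatives by $e^{C/\ell}\sup|v_0|$ times powers of
$1/\ell$. These powers are absorbed by enlarging the constant in the exponent by $1$. The bound for $m=1$ uses only
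the derivatives of $k$ controlled by $\delta_0$-flatness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:correction}]
Fix $\alpha = 1/2$. On an interval $I = [s,s+\ell]$ with $\ell\leq1$, let $\|\cdot\|_{\alpha,I}$ and
$\|\cdot\|_{2+\alpha,I}$ be the parabolic H\"older norms, taken as suprema over the normal coordinate
balls of radius $1$. The local Schauder estimates and the maximum principle give
\begin{equation}\label{eq:schauder}
  \|v\|_{2+\alpha,I}\leq C\bigl(\|v(s)\|_{2+\alpha}+\|(\partial_t-L)v\|_{\alpha,I}\bigr),
\end{equation}
with $C$ independent of $M$ and $\ell$. For small $v$ and $v'$,
\[
  \|N(v)-N(v')\|_{\alpha,I}\leq C\bigl(\|v\|_{2+\alpha,I}+\|v'\|_{2+\alpha,I}\bigr)\|v-v'\|_{2+\alpha,I}.
\]
By the contraction principle, if $v(s)$, $\rho$, and $f$ are smooth and
$\|v(s)\|_{2+\alpha}+\|f-\rho\|_{\alpha,I}\leq c$, then \eqref{eq:v} has a unique smooth solution on $I$, and
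\begin{equation}\label{eq:exist}
  \|v\|_{2+\alpha,I}\leq C\bigl(\|v(s)\|_{2+\alpha}+\|f-\rho\|_{\alpha,I}\bigr).
\end{equation}

Set $A = 64b$, and define
\[
  t_0 = -S, \qquad \ell_j = \min(\ell_0,|t_j|/4), \qquad t_{j+1} = t_j+\ell_j, \qquad I_j = [t_j,t_{j+1}].
\]
Then $t_j\to0$, $|t_{j+1}|\geq\frac34|t_j|$, and $e^{b/\ell_j}\leq Ce^{A/(16|t_j|)}$. Starting from
$v(t_0) = 0$, we construct $v$ and $f$ on the intervals $I_j$ in turn, so that
\begin{equation}\label{eq:induct}
  \|v(t_j)\|_{2+\alpha}\leq C_*\delta e^{-A/(2|t_j|)}
\end{equation}
for a constant $C_*\geq1$ chosen below.

Assume \eqref{eq:induct}. On $I_j$, let $f$ and $y$ be given by Lemma \ref{lem:linear} with $v_0 = v(t_j)$. Then
\[
  \|f\|_{\alpha,I_j}\leq CC_*\delta e^{-7A/(16|t_j|)}, \qquad
  \|\rho\|_{\alpha,I_j}\leq C\delta e^{-A/|t_j|}.
\]
If $C_*\delta$ is small, \eqref{eq:exist} provides a solution of \eqref{eq:v} on $I_j$ with
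\begin{equation}\label{eq:vbound}
  \|v\|_{2+\alpha,I_j}\leq CC_*\delta e^{-7A/(16|t_j|)}.
\end{equation}
The difference $v-y$ vanishes at $t_j$, equals $v$ at $t_{j+1}$, and satisfies
$(\partial_t-L)(v-y) = N(v)-\rho$. By \eqref{eq:schauder},
\[
  \|v(t_{j+1})\|_{2+\alpha}\leq C'(C_*^2\delta^2+\delta)e^{-7A/(8|t_j|)},
\]
where $C'\geq1$ does not depend on $C_*$. Now
\[
  \frac{7}{8|t_j|}\geq\frac{2}{3|t_j|}\geq\frac{1}{2|t_{j+1}|}.
\]
So \eqref{eq:induct} holds for $j+1$ if $C_* = 2C'$ and $\delta_0\leq C_*^{-2}$.

The tensor $f$ vanishes near each $t_j$, so it is smooth for $t<0$. By Lemma \ref{lem:linear} and
\eqref{eq:induct}, all of its derivatives tend to zero as $t\to0$, so it is smooth on $M\times[-S,0]$. By
uniqueness, $v$ is then smooth across each $t_j$. Applying \eqref{eq:exist} on $[t_j,0]$ for a large $j$ shows
that $v$ is smooth up to $t = 0$. Finally, \eqref{eq:vbound} gives $v(0) = 0$ and the asserted bound on $v$.
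\end{proof}

\section{Proof of the main results}

Analyticity enters only through the following lemma.

\begin{lemma}\label{lem:backward}
Let $\gb$ be a smooth metric on $M$ which is real-analytic near a compact set $K$. There are an open set
$V\supset K$, constants $a,\tau,C>0$, and a smooth path of metrics $\gh(t)$ on $M$, $-\tau\leq t\leq0$, such
that $\gh(0) = \gb$ and
\[
  |\E(\gh)|+|\nabla\E(\gh)|+|\partial_t\E(\gh)|\leq Ce^{-a/|t|} \quad\text{on } V\times[-\tau,0).
\]
\end{lemma}

\begin{proof}
Equation \eqref{eq:rf} has a unique formal solution $\gb+\sum_{m\geq1}\gamma_mt^m/m!$, whose coefficients
$\gamma_m$ are smooth tensors on $M$. We claim that, in a chart in which $\gb$ is analytic, they extend
holomorphically to a fixed polydisc about the origin, with
\begin{equation}\label{eq:gevrey}
  |\gamma_m|\leq C_0^m(m!)^2.
\end{equation}
In terms of $u = g-\gb$, the equation reads $\partial_tu = F(x,u,\partial u,\partial^2u)$, with $F$ analytic near
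the origin. Let $F^*$ be obtained from the Taylor series of $F$ by taking absolute values of the coefficients.
By the Cauchy--Kovalevskaya theorem, the system
\[
  \partial_z^2W = F^*(x,W,\partial_xW,\partial_x^2W), \qquad W = \partial_zW = 0 \text{ at } z = 0,
\]
has an analytic solution near the origin. It is even in $z$, so
$W = \sum_{m\geq1}W_m(x)z^{2m}/(2m)!$. The recursion for $W_{m+1}$ is obtained from the one for $\gamma_{m+1}$
by replacing $F$ with $F^*$, and each multinomial coefficient $\binom{m}{m_1,\dots,m_j}$ with
$\binom{2m}{2m_1,\dots,2m_j}$, which is at least as large. By induction $W_m$ majorizes $\gamma_m$ as a power series in $x$.
Since $W$ converges and $(2m)!\leq4^m(m!)^2$, this proves \eqref{eq:gevrey}.

Cover a compact neighborhood of $K$ by the interiors of finitely many such charts, on whose polydiscs $\gb$ is
uniformly invertible, and use one $C_0$ for all of them. Let
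\[
  G_N = \gb+\sum_{1\leq m<N}\gamma_m\frac{t^m}{m!},
\]
and put $q = 2cC_0$, where $c>0$ is small. For complex $t$ with $|t|\leq2c/N$ and for $m\leq N$, the $m$-th term
of the series is at most $(mC_0|t|)^m\leq q^m$, and its $t$-derivative is at most $C_0m^2q^{m-1}$. We fix $c$
so that $q\leq1/2$ and the $G_N$ are uniformly invertible on these sets. On slightly smaller polydiscs, $\E(G_N)$ is
then holomorphic and bounded independently of $N$. It is divisible by $t^{N-1}$. By the Schwarz lemma it is
$O((3/4)^N)$ for $|t|\leq3c/(2N)$, and by Cauchy's estimates its first derivatives are $O(N(3/4)^N)$ for
$|t|\leq c/N$.

Let $\chi$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For small $t<0$ define
\[
  G(t) = \gb+\sum_{m\geq1}\chi\Bigl(\frac{c}{|t|}-m\Bigr)\gamma_m\frac{t^m}{m!}.
\]
For $c/(N+1)\leq|t|\leq c/N$, the difference $G-G_N$ consists of the single term $m = N$, and each of its
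derivatives is bounded by $2^{-N}$ times a power of $N$. Therefore $\E(G)$ and its first derivatives are
$O(e^{-a/|t|})$ for some $a>0$.

To see that $G$ is smooth up to $t = 0$, fix $J$. For $N\geq J$ and complex $|t|\leq2c/N$,
\[
  |G_N-G_J|\leq(C_0|t|)^J\sum_{m\geq J}m^Jq^{m-J}\leq C_JN^{-J}.
\]
By Cauchy's estimates, every derivative of $G-G_J$ of order less than $J$ in $t$ tends to zero as $t\to0$. As $J$
is arbitrary, $G$ extends smoothly with $G(0) = \gb$. Take $\gh = \gb+\xi(G-\gb)$, where $\xi$ is a cut-off
function supported where these estimates hold and equal to $1$ on a neighborhood $V$ of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Let $\gb = h(T)$, and take $\gh$ from Lemma \ref{lem:backward} with $K = M$. Choose $\mu$ with
$\mu^{-2}\gb<h(t)<\mu^2\gb$ for all $t$, and put $\lambda = \mu\epsilon$. Let $\zeta(s)$ be a cut-off function equal to
$0$ for $s\leq-1$ and to $1$ for $s\geq-1/2$. For small $\epsilon$ and $-T/\lambda^2\leq s\leq0$, define
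\[
  k(s) = \lambda^{-2}\bigl((1-\zeta(s))\,h(T+\lambda^2s)+\zeta(s)\,\gh(\lambda^2s)\bigr).
\]
In every $C^m$ norm of $\gb$, the metric $\lambda^2k(s)$ differs from $h(T+\lambda^2s)$ by $O(\lambda^2)$, and its
$s$-derivatives of positive order are $O(\lambda^2)$. Hence, for small $\epsilon$, the path $k$ is $\delta_0$-flat and
$\omega$ is $(\theta/\mu^2,1)$-thick for every $k(s)$. Here $\delta_0$ and $A$ are the constants of Theorem
\ref{thm:correction} for $\theta/\mu^2$.

Let $\rho = \E(k)$. In the norms of $k$, the tensor $\rho$ and its first derivatives are $O(\lambda^2)$. For
$s\geq-1/2$ we have $\rho(s) = \E(\gh)(\lambda^2s)$, so there they are $O(\lambda^2e^{-a/(\lambda^2|s|)})$. As soon as
$a/\lambda^2\geq A$, condition \eqref{eq:source} holds with $\delta = C\lambda^2$. Apply Theorem \ref{thm:correction},
and set $g(t) = \lambda^2(k+v)((t-T)/\lambda^2)$, multiplying $X$ by $\lambda^{-2}$. Statements (1)--(3) follow.
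\end{proof}

We will twice use the fact that finitely many disjoint discs in a connected $n$-manifold, $n\geq2$, lie in a single disc
of only slightly larger total volume. Such a disc is obtained by joining them with thin tubes along a tree.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
If the condition holds, then $\gb$ is real-analytic near every $p$ by \cite[Theorem 1.1]{KLocal}.

Conversely, let $\gb$ be real-analytic, and let $\theta<1/4$. For small $\epsilon$, choose a maximal $\epsilon$-separated set
containing a point at distance $\epsilon/2$ from $p$. The union $\omega$ of the balls of radius $\theta\epsilon$ about its
points is $(\theta,\epsilon)$-thick. The closures of these balls are disjoint and miss $p$, and
$\Vol(\omega)\leq C(n)\theta^n\Vol(M)$. If $\theta$ is small enough, $\omega$ therefore lies in a disc
$D\subset M\setminus\{p\}$ of volume less than $\delta$.

Apply Theorem \ref{thm:path} to the constant path $h\equiv\gb$, and let $\phi_t$ be the flow of $-X$ with
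$\phi_T = \mathrm{id}$. For $t$ close to $T$, the set $\phi_t(M\setminus\omega)$ stays in the region where (2) holds. So
$\phi_t^*g(t)$ solves \eqref{eq:rf} on $M\setminus D$ for these $t$, and equals $\gb$ at $t = T$.
\end{proof}

To obtain a solution on a fixed domain for the whole interval, we must keep the trajectories of $X$ out of
$\omega$. We can do this near any finite union of pieces of hypersurfaces.

\begin{proposition}\label{prop:fixed}
Let $K\subset M$ be a finite union of compact sets $Z$, each contained in the zero set of a smooth function $y$
with $dy\neq0$ near $Z$. Let $g_0$ and $\gb$ be smooth metrics on $M$, with $\gb$ real-analytic near $K$, and let $T>0$.
There are an open set $U\supset K$, a diffeomorphism $\phi$ of $M$ isotopic to the identity, and a smooth solution to
\eqref{eq:rf} on $U\times[0,T]$ with $g(0) = g_0$ and $g(T) = \phi^*\gb$. If $K = \{p\}$, we can arrange that
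$p\in\phi(U)$.
\end{proposition}

\begin{proof}
Take $\gh$ and $V$ from Lemma \ref{lem:backward}. Call a smooth path $h$ on $[0,T]$ \emph{admissible} if it is the Ricci flow
of $g_0$ near $t = 0$, and equals $\phi^*\gh(t-T)$ near $t = T$ for some $\phi$ isotopic to the identity with
$\phi(K)\subset V$. Interpolation gives an admissible path with $\phi = \mathrm{id}$. Tensors attached to a path are measured in its own metrics.

\emph{Step 1.} We show that there is a constant $\mu$ such that, for every $\eta\in(0,1)$, some admissible path satisfies
\begin{equation}\label{eq:small}
  |\E(h)|\leq\eta \text{ on } K\times[0,T], \qquad \mu^{-2}g_0\leq h(t)\leq\mu^2g_0.
\end{equation}
Let $h$ be admissible and let $Z$ be one of the given sets. Choose a compact interval $J\subset(0,T)$ outside which
$|\E(h)|\leq\eta$ on $Z$. Choose a cut-off function $0\leq\xi\leq1$ which equals $1$ on $Z\times J$ and is compactly supported where $y$ is
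defined, $dy\neq0$, and $0<t<T$. Fix a compactly supported smooth function $b_0$ on $\mathbb{R}$ with $b_0(y) = y^2/2$ near $0$ and
$|b_0''|\leq1$. For small $\nu>0$ put
\[
  w = \nu^2\,\xi\, b_0(y/\nu)\,|dy|^{-2}\,\E(h).
\]
As $\nu\to0$, the tensors $w$, $\nabla w$, and $\partial_tw$ are $O(\nu)$, while
\[
  \nabla^2w = \xi\,b_0''(y/\nu)\,|dy|^{-2}\,dy\otimes dy\otimes\E(h)+O(\nu).
\]
Let $X$ be the vector field in \eqref{eq:corrected} for $g = h+w$ and $k = h$. By \eqref{eq:deturck},
\[
  \E(h+w)-\Lie_X(h+w) = \bigl(1-\xi\,b_0''(y/\nu)\bigr)\E(h)+O(\nu).
\]
Moreover $X = O(\nu)$, $X = 0$ on $Z$, and $|\nabla X|\leq C(n)|\E(h)|+O(\nu)$. Let $\phi_t$ be the flow of $-X$ with
$\phi_0 = \mathrm{id}$. It fixes $Z$ and moves every point by $O(\nu)$. For small $\nu$, the path $h' = \phi_t^*(h+w)$ is
therefore admissible, and
\begin{gather*}
  |\E(h')|\leq2\eta \text{ on } Z\times[0,T], \qquad |\E(h')|\leq2|\E(h)|+\eta \text{ on } M\times[0,T],\\
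  \sup|\partial_th'|\leq\sup|\partial_th|+C(n)\sup|\E(h)|+\eta.
\end{gather*}
Perform this modification for each $Z$ in turn. The resulting path has $|\E|\leq C\eta$ on $K$ and $|\partial_th|\leq C$, with
$C$ independent of $\eta$. Since $h(0) = g_0$, this proves \eqref{eq:small} after renaming $\eta$.

\emph{Step 2.} Let $d$ be the $g_0$-distance from $K$. For fixed $\theta$ and small $\epsilon$, the set
$\{d\leq2\theta\epsilon\}$ occupies at most a fraction $C(K)\theta$ of any $g_0$-ball of radius $\epsilon$. So we can fix $\theta$ such that
$\omega = \{d>\theta\epsilon\}$ is $(\theta,\epsilon)$-thick for $g_0$ for all small $\epsilon$.

Let $h$ satisfy \eqref{eq:small}, and put $\lambda = \mu\epsilon$ and $k(s) = \lambda^{-2}h(T+\lambda^2s)$. For small $\epsilon$,
the path $k$ is $\delta_0$-flat and $\omega$ is $(\theta/\mu^2,1)$-thick for every $k(s)$. Let $\rho = \xi\,\E(k)$, where now $\xi$ equals
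$1$ on $\{d\leq2\theta\epsilon\}$, vanishes on $\{d\geq3\theta\epsilon\}$, and has $g_0$-gradient at most $2/(\theta\epsilon)$.

On the support of $\xi$, in the norms of $k$, we have $|\E(k)|\leq\lambda^2(\eta+O(\lambda))$, and the first derivatives of
$\E(k)$ are $O(\lambda^3)$. For $|s|\leq1$, all of these quantities are also $O(\lambda^2e^{-a/(\lambda^2|s|)})$. The constants in these $O$'s depend on
$h$. Hence, once $\epsilon$ is small in terms of $h$ and $\eta$, condition \eqref{eq:source} holds with $\delta = C\eta\lambda^2$, where
$C$ is independent of $\eta$ and $\epsilon$.

Theorem \ref{thm:correction} now gives metrics $k+v$ which satisfy $\E(k+v) = \Lie_X(k+v)$ on $\{d\leq\theta\epsilon\}$, with
$|X|_k\leq C\eta\lambda^2$. The $g_0$-length of any trajectory of $-X$ is at most
\[
  \frac{T}{\lambda^2}\cdot\mu\lambda\cdot C\eta\lambda^2 = C'\eta\epsilon,
\]
and $C'$ is again independent of $\eta$ and $\epsilon$. Choose $\eta$ with $C'\eta<\theta/2$, then $h$, and then $\epsilon$. The
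trajectories which start in $U = \{d<\theta\epsilon/2\}$ remain in $\{d\leq\theta\epsilon\}$. Pulling back by the flow of $-X$ and undoing the rescaling gives the required solution.

If $K = \{p\}$, the diffeomorphism of Step 1 fixes $p$, and the trajectory in Step 2 which ends at $p$ starts in $U$. Thus
$p\in\phi(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:control}]
Apply Proposition \ref{prop:fixed} with $K$ the $(n-1)$-skeleton of a smooth triangulation of $M$. The set $M\setminus U$ is a
compact subset of the union of the open $n$-simplices. It therefore lies in finitely many disjoint discs, and so in a single
disc $D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:germ}]
Extend the germ of $\gb$ to a smooth metric on the torus $\mathbb{T}^n$, and apply Proposition \ref{prop:fixed} with $K = \{p\}$
twice. Starting from a flat metric and pushing the solution forward by $\phi$, we get a solution near $p$ on $[-T,0]$ which is flat at $-T$ and equals $\gb$ at $0$.
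Starting from $\gb$, we get one on $[0,T]$ which is flat at $T$. Restrict both to a common neighborhood of $p$, and extend them as
constant in $t$ for $|t|\geq T$. The result is smooth across $t = 0$ and $t = \pm T$, because all time derivatives of a solution are
determined by its time slice. The last assertion follows from this and \cite{KLocal}.
\end{proof}

It remains to show that something must be removed in Theorem \ref{thm:converse}. The argument adapts Kovalevskaya's example for
the heat equation.

\begin{proposition}\label{prop:nodisc}
There is a real-analytic metric on $\mathbb{T}^n$ which is not a time slice on all of $\mathbb{T}^n$.
\end{proposition}

\begin{proof}
Let $\varphi_0(x_1) = (2-\cos x_1)^{-1}-1$, and for $s\in[0,1]$ consider
\[
  e^{s\varphi_0}(dx_1^2+dx_2^2)+dx_3^2+\dots+dx_n^2.
\]
The formal Ricci flow through this metric has the same form, with exponent $\varphi(x_1,t)$ solving
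$\partial_t\varphi = e^{-\varphi}\partial_{x_1}^2\varphi$. Since $\varphi_0(0) = 0$, the number $P_m(s) = \partial_t^m\varphi(0,0)$ is
a polynomial in $s$ of degree at most $2m$, and $P_m'(0) = \varphi_0^{(2m)}(0)$.

Suppose that all of these metrics are time slices on $\mathbb{T}^n$. The solutions can be continued past $t = 0$, and a solution on a closed manifold is
real-analytic in $t$ in the interior of its time interval \cite{KTime}. So the closed sets
\[
  \{s : |P_m(s)|\leq j^mm! \text{ for all } m\geq1\}, \qquad j = 1,2,\dots,
\]
cover $[0,1]$, and by Baire's theorem one of them contains an interval. The coefficients of a polynomial of degree at most $2m$ are
bounded by $C^m$ times its maximum on a fixed interval. Hence $|\varphi_0^{(2m)}(0)|\leq C^mm!$. The even function $\varphi_0$ would then
be entire, whereas it has poles.
\end{proof}

\end{document}
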